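\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmq}[thm]{Remark}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Dis}{Dis}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Gradient flows and large deviations for Markov processes,\\ without exponential tightness}
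\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For reversible diffusions on $\R^d$, Fathi showed that a pathwise large deviation principle amounts to exponential tightness together with $\Gamma$-convergence of the gradient flow functionals of the marginals. We extend the underlying entropy identity to every conservative reversible Markov process on a Polish space, and we remove exponential tightness from the criterion. For initial densities of at most exponential size, $\Gamma$-convergence to a limit carried by continuous flows is equivalent to the finite-dimensional large deviation principle. It is equivalent to the pathwise principle once the carr\'e du champ of the observables is at most exponentially large in some $L^q$, $q>1$. Both the growth rate and the range of $q$ are sharp. The criterion also holds for non-reversible processes in equilibrium.
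\end{abstract}

\section*{Introduction}

This paper compares two descriptions of a sequence of Markov processes: the large deviations of their trajectories, and the $\Gamma$-limit of the functionals that characterize their marginals as gradient flows.

By [JKO], a Fokker--Planck equation is the gradient flow of a relative entropy for the Wasserstein distance. In De Giorgi's formulation, developed in [AGS], its solutions are the zeros of the nonnegative functional
\[
J(\nu)=\Ent(\nu_T)-\Ent(\nu_0)+\frac12\int_0^T\big(g(\nu_t)^2+|\dot\nu_t|^2\big)\,dt,
\]
where $g^2$ is the Fisher information and $|\dot\nu_t|$ is the metric speed.

Building on [Fo] and [DG], Fathi [Fa] proved two results for uniformly elliptic reversible diffusions on $\R^d$. First, the least entropy of a path law with marginals $\nu$, relative to the diffusion, is the cost of the initial law plus $\frac12J(\nu)$. Second, using Mariani's theorem [Ma], a sequence of such diffusions satisfies a large deviation principle (LDP) if and only if these functionals, rescaled, $\Gamma$-converge at Dirac flows \emph{and} the path laws are exponentially tight. He asked whether the method extends to discrete systems and to non-reversible processes.

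The first result has several relatives. Flows of finite entropy were studied by Cattiaux and L\'eonard [CL1], [CL2]. Kraaij [Kr] gave a Lagrangian form of the least entropy for Feller processes on locally compact spaces with a suitable core. For finite Markov chains, the corresponding gradient structure involves a hyperbolic cosine [MPR], and it is applied to particle systems in [KJZ]. That structure was extended to bounded jump kernels in [PRST], and to singular kernels in [HRT], where the chain rule requires bounded densities and depends on the choice of test functions. For diffusions with only two prescribed marginals, see [CGP], [GLR] and [GT]. As for the second result, all the versions we know assume exponential tightness or establish it by separate estimates on trajectories. This is also the case in the semigroup method of [FK].

We improve both results. Theorem \ref{thm:identity} gives the entropy identity for every conservative reversible Markov process with c\`adl\`ag paths. It needs no ellipticity, Feller property, core, or bound on the jump kernel or on the densities. Theorem \ref{thm:ldp} removes exponential tightness. It shows that $\Gamma$-convergence, for a weak topology on flows, is equivalent to the finite-dimensional LDP. It also shows that $\Gamma$-convergence is equivalent to the pathwise LDP under a static bound which lets the diffusion coefficients or jump rates grow exponentially in the speed. Theorem \ref{thm:nonrev} treats non-reversible processes in equilibrium.

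One would like the pathwise equivalence to hold with no hypothesis at all. This is false, even for Ornstein--Uhlenbeck processes, and Proposition \ref{prop:sharp} shows that our bound is at the threshold. As in [Fa], the results are criteria: in a given model, the $\Gamma$-convergence still has to be proved.

Tightness can be dropped because, for a reversible process, an event of exponential order remains of exponential order when it is postponed. A fast motion at any time can therefore be moved to the final time, where the $\Gamma$-limit detects it. A consequence is that, under our hypotheses, the finite-dimensional LDP implies the pathwise one. This is in the spirit of Aldous's theorem on weak convergence of martingales [Al].

\section*{Notations}

\begin{itemize}
\item $\nu(h)=\int h\,d\nu$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_p$ refer to the invariant measure, and $p'$ is the exponent conjugate to $p$.
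\item $H(P;Q)$ is the relative entropy. For path laws it is computed on $[0,T]$, where $T>0$ is fixed.
\item $\theta_r$ is the time shift, $(\theta_r\gamma)_t=\gamma_{t+r}$, and $\omega(\gamma,\delta)$ is the uniform modulus of continuity of $\gamma$ on $[0,T]$.
\item $C$ is a constant independent of $n$, whose value can vary.
\end{itemize}

\section{Framework and Method}

\subsection{Gradient flows of reversible Markov processes}

Let $E$ be a Polish space, and let $(Q_x)_{x\in E}$ be a time-homogeneous Markov family of probability laws on c\`adl\`ag paths $[0,\infty)\to E$. We write $X$ for the canonical process, $p_t$ for the kernels, $S_t$ for the semigroup, and $Q_\lambda=\int Q_x\,\lambda(dx)$. Let $\mu$ be a locally finite invariant Borel measure. Then $S_t$ is a strongly continuous contraction semigroup on $L^2(\mu)$.

Unless stated otherwise, $\mu$ is \emph{reversible}: the measures $\mu_\tau(dx,dy)=\mu(dx)p_\tau(x,dy)$ are symmetric. Set
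\[
\cE_\tau(u,v)=\frac1\tau\langle u-S_\tau u,v\rangle=\frac1{2\tau}\int(u(x)-u(y))(v(x)-v(y))\,d\mu_\tau .
\]
By the spectral theorem, $\cE_\tau(u)=\cE_\tau(u,u)$ increases to the Dirichlet form $\cE(u)$ as $\tau\downarrow0$. The domain $\cF$ of $\cE$ is a separable Hilbert space.

Our test functions are the \emph{multipliers} of $\cF$. They form the class $\cA$ of bounded Borel functions $h$ with $h\cF\subset\cF$. They act boundedly on $\cF$, by the closed graph theorem. The identity
\[
(hu)(x)-(hu)(y)=u(x)(h(x)-h(y))+h(y)(u(x)-u(y))
\]
shows that a bounded $h$ lies in $\cA$ if and only if $\sup_\tau\tau^{-1}\int u(x)^2(h(x)-h(y))^2d\mu_\tau<\infty$ for all $u\in\cF$. Hence $\cA$ is a vector space, stable under composition with Lipschitz functions.

For $h\in\cA$ and $\nu=u^2\mu$ with $0\le u\in\cF$, we define the dual dissipation potential through the twisted form of Davies [Da]:
\[
\Psi^*(\nu,h)=2\cE(u)-2\cE(e^{h/2}u,e^{-h/2}u).
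\]

A \emph{flow} is a family $\nu=(\nu_t)_{t\in[0,T]}$ of probability measures. It is \emph{regular} if $\nu_t=u_t^2\mu$ with $u_t\ge0$, and $t\mapsto\nu_t(h)$ is continuous for every bounded Borel $h$. By Pettis's theorem, $t\mapsto u_t$ is then measurable in $L^2(\mu)$, and hence in $\cF$ on the set of times where $u_t\in\cF$. A probability measure $\rho\mu$ has \emph{finite entropy} if $\rho\log\rho\in L^1(\mu)$, and we then write $\Ent(\rho\mu)=\mu(\rho\log\rho)$.

\begin{defn}
If $\nu$ is regular and $\int_0^T\cE(u_t)\,dt<\infty$, set
\begin{equation}\label{eq:dis}
\Dis(\nu)=2\int_0^T\cE(u_t)\,dt+\sup\sum_i\Big[\nu_{t_{i+1}}(h_i)-\nu_{t_i}(h_i)-\int_{t_i}^{t_{i+1}}\Psi^*(\nu_t,h_i)\,dt\Big].
\end{equation}
The supremum is over partitions $0=t_0<\dots<t_k=T$ and functions $h_i\in\cA$. For all other flows, set $\Dis(\nu)=+\infty$. When $\nu_0$ and $\nu_T$ have finite entropy, set
\[
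J(\nu)=\Ent(\nu_T)-\Ent(\nu_0)+\Dis(\nu).
\]
\end{defn}

\begin{rmq}
For the generator $e^{V}\mathrm{div}(e^{-V}A\nabla\,\cdot)$ considered in [Fa], we have $2\cE(u)=\frac12g(\nu)^2$ and $\Psi^*(\nu,h)=\frac12\int\langle A\nabla h,\nabla h\rangle\,d\nu$. The supremum in \eqref{eq:dis} is then the dual expression of $\frac12\int|\dot\nu_t|^2dt$, with multipliers as test functions. For a finite chain with rates $c(x,y)$,
\[
\Psi^*(\nu,h)=2\sum_{x,y}\mu(x)c(x,y)u(x)u(y)\Big(\cosh\frac{h(y)-h(x)}2-1\Big),
\]
which is the potential of [MPR].
\end{rmq}

\subsection{Large deviations and $\Gamma$-convergence}

Let $(M,d)$ be a compact metric space; Remark \ref{rmq:polish} deals with Polish spaces. Let $\cC$ be the space of continuous paths $[0,T]\to M$ with the uniform topology, and $\cD$ the Skorokhod space. All LDPs have a fixed speed $1\le a_n\to\infty$.

A \emph{pathwise LDP} is an LDP in $\cD$ whose rate function is a good rate function on $\cC$, extended by $+\infty$. For continuous processes, this is the LDP in the uniform topology. We use the following compactness theorem; see [Pu] and [FK, Chapters 3 and 4].

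\begin{thm}[Puhalskii]\label{thm:pu}
Let $Z^n$ be c\`adl\`ag processes in $M$ such that, for all $\eps>0$,
\begin{equation}\label{eq:modulus}
\lim_{\delta\to0}\limsup_n\frac1{a_n}\log\mathbb P\big(\omega(Z^n,\delta)>\eps\big)=-\infty .
\end{equation}
Then every subsequence has a further subsequence that satisfies a pathwise LDP.
\end{thm}

Flows on $M$ will be compared in the compact, convex, metrizable space
\[
\cW=\cP([0,T]\times M)\times\cP(M),
\]
with the weak topology. A Borel flow $m$ on $M$ defines the point
\[
\Theta(m)=\big(T^{-1}dt\,m_t(dx),\ m_T\big)\in\cW .
\]
So convergence in $\cW$ only involves time integrals and the final marginal. A point of $\cW$ is \emph{continuous} if it comes from a weakly continuous flow. For a path $\gamma$, we write $\Theta(\gamma)$ for the image of the Dirac flow $(\delta_{\gamma_t})_t$. Given a good rate function $I$ on $\cC$, set
\[
\hat I(w)=\inf\Big\{\int I\,dP:\ P\in\cP(\cC),\ \int\Theta(\gamma)\,P(d\gamma)=w\Big\}.
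\]
This functional is convex, and it is lower semicontinuous by Prokhorov's theorem. It is finite only at continuous points. Moreover $\hat I(\Theta(\gamma))=I(\gamma)$, because only $P=\delta_\gamma$ is admissible at $\Theta(\gamma)$.

The lower $\Gamma$-limit of functionals $\cI_n$ at $w$ is $\inf\{\liminf\cI_n(w_n):w_n\to w\}$. The upper one is defined with $\limsup$, and $\cI_n$ $\Gamma$-converges at $w$ when the two agree. On a compact metric space, every sequence has a $\Gamma$-convergent subsequence. Moreover, $\Gamma$-convergence is stable under continuous perturbations and implies convergence of the infima [DM].

\subsection{Main results}

\begin{thm}\label{thm:identity}
Let $\mu$ be reversible, let $\lambda\in\cP(E)$, and let $\nu$ be a flow such that $\nu_0$ and $\nu_T$ have finite entropy. Then
\begin{equation}\label{eq:identity}
\inf\big\{H(P;Q_\lambda):\ P_t=\nu_t\text{ for all }t\in[0,T]\big\}=H(\nu_0;\lambda)+\tfrac12J(\nu).
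\end{equation}
When this quantity is finite, exactly one law attains the infimum.
\end{thm}

Now take a sequence of processes, on spaces $E_n$, with invariant \emph{probability} measures $\mu_n$ and initial laws $\lambda_n$. Let $Q_n$ be the law of the $n$-th process. We observe it through a continuous map $\pi_n:E_n\to M$, and write $Y_t=\pi_n(X_t)$. Define on $\cW$
\[
\cI_n(w)=\frac1{a_n}\inf\Big\{H(\nu_0;\lambda_n)+\tfrac12J_n(\nu):\ \Theta\big((\pi_n)_\#\nu\big)=w\Big\},
\]
where $\nu$ ranges over regular flows whose endpoints have finite entropy.

For a bounded function $f$, let
\[
\Gamma_\tau(f)(x)=\frac1{2\tau}\int(f(y)-f(x))^2\,p_\tau(x,dy).
\]
The carr\'e du champ $\Gamma(f)$ is the limit of $\Gamma_\tau(f)$ in $L^1(\mu)$ as $\tau\to0$, when this limit exists. It is $\langle A\nabla f,\nabla f\rangle$ for a diffusion and $\frac12\sum_yc(x,y)(f(y)-f(x))^2$ for a chain. We use two hypotheses, neither of which involves trajectories.

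\begin{itemize}
\item[(H1)] For some $1<p<\infty$, $\|d\lambda_n/d\mu_n\|_p\le e^{Ca_n}$.
\item[(H2)] There is a family $\Phi\subset C(M)$ that separates points and has the following property. For each $\varphi\in\Phi$ there are $q>1$ and $C$ such that $\|\Gamma(\varphi\circ\pi_n)\|_q\le e^{Ca_n}$ for all $n$.
\end{itemize}

A \emph{sampling} of $Y$ is the step path $Z_t=Y_{T\lfloor N_nt/T\rfloor/N_n}$, where the integers $N_n\to\infty$ satisfy $\log N_n=O(a_n)$.

\begin{thm}\label{thm:ldp}
Suppose that the measures $\mu_n$ are reversible and that (H1) holds. The following are equivalent.
\begin{itemize}
\item[(i)] $\cI_n$ $\Gamma$-converges on $\cW$ to a functional that is finite only at continuous points.
\item[(ii)] $\cI_n$ $\Gamma$-converges at $\Theta(\gamma)$ for every $\gamma\in\cC$, and its lower $\Gamma$-limit is never finite at two points $(\sigma,\delta_x)$ and $(\sigma,\delta_y)$ with $x\ne y$.
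\item[(iii)] There is a good rate function $I$ on $\cC$ such that every vector $(Y_{t_1},\dots,Y_{t_k})$, with $t_i\in[0,T]$, satisfies the LDP with rate $x\mapsto\inf\{I(\gamma):\gamma_{t_i}=x_i\text{ for all }i\}$.
\end{itemize}
When they hold, the $\Gamma$-limit is $\hat I$, and every sampling of $Y$ satisfies the pathwise LDP with rate $I$. The statement
\begin{itemize}
\item[(iv)] $Y$ satisfies a pathwise LDP
\end{itemize}
implies (i)--(iii), with the same rate function $I$. Under (H2), it is equivalent to them.
\end{thm}

Without reversibility, we replace $J$ by a functional of the type used in [DG] and [Kr]. Let $L$ be the generator of $S_t$ on bounded Borel functions with the supremum norm. Let $\cG$ be the set of functions $g$ in its domain with $\inf g>0$. For a regular flow, set
\[
\tilde J(\nu)=2\sup\sum_i\Big[\nu_{t_{i+1}}(\log g_i)-\nu_{t_i}(\log g_i)-\int_{t_i}^{t_{i+1}}\nu_t\Big(\frac{Lg_i}{g_i}\Big)dt\Big],
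\]
the supremum being over partitions and functions $g_i\in\cG$. Set $\tilde J=+\infty$ on other flows.

\begin{thm}\label{thm:nonrev}
If $\mu$ is merely invariant, \eqref{eq:identity} holds with $\tilde J$ in place of $J$ for every flow with $\nu_0\ll\mu$. If the measures $\mu_n$ are merely invariant and $\lambda_n=\mu_n$, then Theorem \ref{thm:ldp} holds with $\tilde J_n$ in place of $J_n$, and with $\sup_\tau\|\Gamma_\tau(\varphi\circ\pi_n)\|_q$ in place of $\|\Gamma(\varphi\circ\pi_n)\|_q$ in (H2).
\end{thm}

The modified bound is easy to check. If $f$ and $f^2$ are in the domain of the $L^q$ generator, then $\sup_\tau\|\Gamma_\tau(f)\|_q\le\frac12\|L(f^2)\|_q+\|f\|_\infty\|Lf\|_q$.

\begin{prop}\label{prop:sharp}
These statements are sharp in the following senses.
\begin{itemize}
\item[(a)] If $b_n/a_n\to\infty$, the bound in (H2) cannot be replaced by $\|\Gamma(\varphi\circ\pi_n)\|_\infty\le e^{b_n}$, even for stationary diffusions on $\R$.
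\item[(b)] It cannot be replaced by $\|\Gamma(\varphi\circ\pi_n)\|_1\le1$.
\item[(c)] The second half of (ii) cannot be dropped, even under (H1) and (H2) and when the limit at Dirac flows is a good rate function.
\item[(d)] The implication (i)$\Rightarrow$(iii) can fail for reversible processes without (H1). It can also fail for non-reversible processes that satisfy (H1) but are not in equilibrium.
\end{itemize}
\end{prop}

\begin{rmq}\label{rmq:polish}
If the observations take values in a Polish space, take for $M$ a metrizable compactification of it. A pathwise LDP in the original space is the same as a pathwise LDP in $M$ whose rate is infinite on paths that visit the added points [DZ, Lemma 4.1.5]. Suppose that the static measures $(\pi_n)_\#\mu_n$ are exponentially tight. Then \eqref{eq:entbound} below and the entropy inequality show that the lower $\Gamma$-limit is infinite at every $w$ that charges the added points.
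\end{rmq}

\begin{rmq}
The second half of (ii) says that limits of flows of bounded cost do not jump at time $T$. It is often immediate. Suppose that $\varphi\circ\pi_n\in\cA$ and $\Psi_n^*(\cdot,\pm\kappa a_n\varphi\circ\pi_n)\le C_\kappa a_n$, for all $\kappa>0$ and all $\varphi$ in a separating family. By \eqref{eq:dis} and \eqref{eq:entbound}, a flow of cost $O(a_n)$ satisfies
\[
\kappa\,|\nu_t(\varphi\circ\pi_n)-\nu_s(\varphi\circ\pi_n)|\le C+C_\kappa|t-s| .
\]
Letting $n\to\infty$, then $s\to t=T$, then $\kappa\to\infty$ shows that $\sigma$ determines the final point. This applies to diffusions with $\Gamma(\varphi\circ\pi_n)\le C/a_n$, such as the Ginzburg--Landau models of [Fa], and to symmetric exclusion in the diffusive scaling.
\end{rmq}

\subsection{Some questions}

\begin{itemize}
\item Does Theorem \ref{thm:ldp} hold out of equilibrium under a sector condition? The non-reversible example in Proposition \ref{prop:sharp}(d) is a rotation, which satisfies no such condition.
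\item Theorem \ref{thm:identity} allows infinite measures, while Theorem \ref{thm:ldp} does not. What should replace (H1) for them?
\item When is the limit $I$ itself a De Giorgi functional on $M$? Our argument gives no information on its form.
\end{itemize}

\section{Proof of Theorem \ref{thm:identity}}

Let $\cM(\nu)$ be the infimum of $H(P;Q_{\nu_0})$ over the laws $P$ with marginals $\nu$. Since $H(P;Q_\lambda)=H(\nu_0;\lambda)+H(P;Q_{\nu_0})$, we must prove that $2\cM=J$. We first discretize time. We then symmetrize by time reversal, an idea from [Fo], and compare the result with $\Dis$ from both sides.

For $\alpha,\beta\in\cP(E)$, let
\[
K_t(\alpha,\beta)=\sup_g\big\{\beta(\log g)-\alpha(\log S_tg)\big\}\ge0,
\]
where $g$ ranges over Borel functions with $0<\inf g\le\sup g<\infty$. For a partition $\Delta=(t_i)$ of $[0,T]$, let
\[
K(\nu,\Delta)=\sum_iK_{t_{i+1}-t_i}(\nu_{t_i},\nu_{t_{i+1}}).
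\]
The next two lemmas do not use reversibility. The first is classical [DV], [DG], and we prove it for completeness.

\begin{lem}\label{lem:partition}
The supremum defining $K_t$ can be restricted to $\cG$. The number $K(\nu,\Delta)$ is the least entropy of a probability measure with marginals $(\nu_{t_i})_i$, relative to the law of $(X_{t_i})_i$ under $Q_{\nu_0}$. Finally, $\cM(\nu)=\sup_\Delta K(\nu,\Delta)$, and the infimum $\cM(\nu)$ has a unique minimizer when it is finite.
\end{lem}

\begin{proof}
Let $F(\beta)$ be the least value of $H(\kappa;\alpha\otimes p_t)$ over couplings $\kappa$ of $\alpha$ and $\beta$. The function $F$ is convex, with weakly compact sublevel sets. Disintegration and the Gibbs variational principle give
\[
\sup_\beta\{\beta(\varphi)-F(\beta)\}=\alpha(\log S_te^\varphi)
\]
for bounded Borel $\varphi$. By the Fenchel--Moreau theorem, $F=K_t(\alpha,\cdot)$, and continuous functions $g$ suffice in the supremum. For such a $g$, let $\zeta_\eps$ be a smooth probability density supported in $(0,\eps)$. Then $\int\zeta_\eps(r)S_rg\,dr$ belongs to $\cG$, and it converges boundedly and pointwise to $g$. This proves the first claim.

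The function $\prod_ig_i(X_{t_{i+1}})/S_{t_{i+1}-t_i}g_i(X_{t_i})$ has mean one under $Q_{\nu_0}$. By the entropy inequality, every law with the prescribed marginals has entropy at least $K(\nu,\Delta)$. Conversely, suppose that $K(\nu,\Delta)<\infty$, and let $r_i$ be the densities of the optimal couplings. Then $\prod_ir_i(X_{t_i},X_{t_{i+1}})\,Q_{\nu_0}$ has the prescribed marginals and entropy $K(\nu,\Delta)$. This proves the second claim, and also $\cM\ge c:=\sup_\Delta K(\nu,\Delta)$.

If $c<\infty$, the sets $\{P:H(P;Q_{\nu_0})\le c,\ P_t=\nu_t\text{ for }t\in\Delta\}$ are nonempty. They are weakly compact in $L^1(Q_{\nu_0})$ by the Dunford--Pettis theorem, and they decrease under refinement. So they have a common point. It is unique by strict convexity of the entropy.
\end{proof}

\begin{lem}\label{lem:regular}
If $\nu_0\ll\mu$ and $\cM(\nu)<\infty$, then $\nu$ is regular.
\end{lem}

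\begin{proof}
The minimizer has a density with respect to $Q_\mu$, so $\nu_t\ll\mu$. For bounded $h\in L^2(\mu)$,
\[
\int(h(X_t)-h(X_s))^2\,dQ_\mu=2\langle h-S_{|t-s|}h,h\rangle\longrightarrow0\qquad\text{as }s\to t .
\]
Approximating the density in $L^1(Q_\mu)$ by bounded integrable functions, we see that $\nu_t(h)$ is continuous in $t$. If $U_k\uparrow E$ are sets of finite measure, Dini's theorem then gives $\nu_t(U_k)\to1$ uniformly in $t$. Continuity follows for all bounded $h$.
\end{proof}

We now use reversibility. For $s<t$ and $a<b$, set
\[
k(s,t)=K_{t-s}(\nu_s,\nu_t)+K_{t-s}(\nu_t,\nu_s),\qquad\Sigma(a,b)=\sup\sum_ik(t_i,t_{i+1}),
\]
where the supremum is over partitions of $[a,b]$. The function $\Sigma$ is superadditive over adjacent intervals.

\begin{lem}[Time reversal]\label{lem:reversal}
$2\cM(\nu)=\Ent(\nu_T)-\Ent(\nu_0)+\Sigma(0,T)$.
\end{lem}

\begin{proof}
Fix $\Delta=(t_i)_{i\le k}$. Let $\mu^\Delta$ be the image of $Q_\mu$ under $(X_{t_i})_i$, and let $\rho_0,\rho_T$ be the densities of $\nu_0,\nu_T$. For a law $\kappa$ with marginals $(\nu_{t_i})_i$,
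\[
H\big(\kappa;\rho_0(x_0)\mu^\Delta\big)+\Ent(\nu_0)=H\big(\kappa;\rho_T(x_k)\mu^\Delta\big)+\Ent(\nu_T).
\]
Indeed, both sides equal $\int\log(d\kappa/d\mu^\Delta)\,d\kappa$ if $\kappa\ll\mu^\Delta$, and both are infinite otherwise. By reversibility, $\rho_T(x_k)\mu^\Delta$ is the law of the chain started from $\nu_T$ and run backwards through $\Delta$. Minimizing over $\kappa$ with Lemma \ref{lem:partition}, we get
\[
K(\nu,\Delta)+\Ent(\nu_0)=\sum_iK_{t_{i+1}-t_i}(\nu_{t_{i+1}},\nu_{t_i})+\Ent(\nu_T).
\]
Add $K(\nu,\Delta)$ to both sides and take the supremum over $\Delta$.
\end{proof}

\begin{lem}[Lower bound]\label{lem:lower}
If $\nu$ is regular, then $\Dis(\nu)\le\Sigma(0,T)$.
\end{lem}

\begin{proof}
We first show that, for bounded $h$ and $t=s+\tau$,
\begin{equation}\label{eq:twotime}
k(s,t)\ge\nu_t(h)-\nu_s(h)+2-2\big\langle e^{-h/2}u_s,S_\tau(e^{h/2}u_t)\big\rangle .
\end{equation}
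Put $v_r=u_r\wedge R+\eps$. Use $g=e^{h/2}v_t$ in the first term of $k(s,t)$, and $f=e^{-h/2}v_s$ in the second. Since $\log x\ge1-1/x$,
\begin{align*}
k(s,t)&\ge\nu_t\Big(\log\frac g{S_\tau f}\Big)+\nu_s\Big(\log\frac f{S_\tau g}\Big)\\
&\ge\nu_t(h)-\nu_s(h)+2-\int\frac{u_t^2}{v_t}\,e^{h/2}S_\tau f\,d\mu-\int\frac{u_s^2}{v_s}\,e^{-h/2}S_\tau g\,d\mu .
\end{align*}
Split the first integral according to whether $u_t\le R$. It is at most
\[
\big\langle e^{h/2}u_t,S_\tau(e^{-h/2}u_s)\big\rangle+e^{\|h\|_\infty}\big(\nu_t(\eps/v_t)+\nu_t(u_t>R)\big).
\]
The last two terms vanish as $\eps\to0$ and $R\to\infty$. The second integral is treated in the same way, and \eqref{eq:twotime} follows from the symmetry of $S_\tau$.

Assume that $\Sigma(0,T)<\infty$, and fix $[a,b]\subset[0,T]$. Sum \eqref{eq:twotime} over $s\in(a+r+\tau\mathbb N)\cap[a,b-\tau]$, and average over $r\in[0,\tau)$. This gives
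\begin{equation}\label{eq:average}
\frac1\tau\int_a^{b-\tau}\Big[\nu_{s+\tau}(h)-\nu_s(h)+2-2\big\langle e^{-h/2}u_s,S_\tau(e^{h/2}u_{s+\tau})\big\rangle\Big]ds\le\Sigma(a,b).
\end{equation}
Take $h=0$. As $S_\tau$ is positive semidefinite and $\|u_s\|_2=1$,
\[
2-2\langle u_s,S_\tau u_{s+\tau}\rangle\ge\tau\cE_\tau(u_s)+\tau\cE_\tau(u_{s+\tau}).
\]
Monotone convergence then shows that $u\in L^2(0,T;\cF)$.

Now take $h\in\cA$. Since $\langle u_s,u_{s+\tau}\rangle\le1$,
\[
2-2\big\langle e^{-h/2}u_s,S_\tau(e^{h/2}u_{s+\tau})\big\rangle\ge2\tau\,\cE_\tau(e^{-h/2}u_s,e^{h/2}u_{s+\tau}).
\]
The functions $e^{\pm h/2}u$ belong to $L^2(0,T;\cF)$, and translations are continuous in that space. Also $\cE_\tau\le\cE$ and $\cE_\tau\to\cE$ on $\cF$. We can therefore let $\tau\to0$ in \eqref{eq:average}, using the continuity of $\nu_t(h)$, to obtain
\[
\nu_b(h)-\nu_a(h)+2\int_a^b\cE(e^{-h/2}u_t,e^{h/2}u_t)\,dt\le\Sigma(a,b).
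\]
Summing over the intervals of a partition proves the lemma.
\end{proof}

\begin{lem}\label{lem:picone}
Let $\phi,\psi\in\cG$ and $h=\log(\psi/\phi)$. Then $h\in\cA$. Moreover, for every probability measure $\nu=u^2\mu$ with $0\le u\in\cF$,
\[
2\cE(e^{h/2}u,e^{-h/2}u)\ge-\nu\Big(\frac{L\psi}\psi+\frac{L\phi}\phi\Big).
\]
\end{lem}

\begin{proof}
For any $u\in\cF$, expanding the square gives the ground state identity
\[
\frac1{2\tau}\int\psi(x)\psi(y)\Big(\frac u\psi(x)-\frac u\psi(y)\Big)^2d\mu_\tau=\cE_\tau(u)+\int u^2\,\frac{S_\tau\psi-\psi}{\tau\psi}\,d\mu .
\]
The right side is bounded uniformly in $\tau$, so $u/\psi\in\cF$. Thus $1/\psi\in\cA$, and hence $\log\psi\in\cA$. The same holds for $\phi$, so $h\in\cA$.

For $u\ge0$, the inequality of arithmetic and geometric means gives
\[
2u(x)u(y)\,e^{(h(y)-h(x))/2}\le u(x)^2\frac{\psi(y)}{\psi(x)}+u(y)^2\frac{\phi(x)}{\phi(y)} .
\]
Integrate against the symmetric measure $\mu_\tau$ and subtract both sides from $2$. Then divide by $\tau$ and let $\tau\to0$.
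\end{proof}

\begin{lem}[Upper bound]\label{lem:upper}
$\Sigma(0,T)\le\Dis(\nu)$.
\end{lem}

\begin{proof}
We may assume that $\Dis(\nu)<\infty$. Let $\Dis(a,b)$ be the quantity \eqref{eq:dis} computed on $[a,b]$. It is superadditive, so it suffices to prove that $k(a,b)\le\Dis(a,b)$. For $f,g\in\cG$, put
\[
\psi_t=S_{b-t}g,\qquad\phi_t=S_{t-a}f,\qquad h_t=\log\frac{\psi_t}{\phi_t},\qquad w_t=\frac{L\psi_t}{\psi_t}+\frac{L\phi_t}{\phi_t}.
\]
Then $\phi_t,\psi_t\in\cG$. In the supremum norm, $w_t$ is continuous in $t$ and $\partial_th_t=-w_t$. For a partition $(s_j)$ of $[a,b]$, Lemma \ref{lem:picone} shows that $\Dis(a,b)$ is at least
\begin{multline}\label{eq:riemann}
\sum_j\Big[\nu_{s_{j+1}}(h_{s_j})-\nu_{s_j}(h_{s_j})-\int_{s_j}^{s_{j+1}}\nu_t(w_{s_j})\,dt\Big]\\
=\nu_b(h_b)-\nu_a(h_a)+\sum_j\int_{s_j}^{s_{j+1}}\big[\nu_{s_{j+1}}(w_t)-\nu_t(w_{s_j})\big]dt .
\end{multline}
Since $\nu$ is regular, $(s,t)\mapsto\nu_t(w_s)$ is jointly continuous. So the last sum tends to zero with the mesh. Finally,
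\[
\nu_b(h_b)-\nu_a(h_a)=\big[\nu_b(\log g)-\nu_a(\log S_{b-a}g)\big]+\big[\nu_a(\log f)-\nu_b(\log S_{b-a}f)\big].
\]
By Lemma \ref{lem:partition}, the supremum of this expression over $f,g\in\cG$ is $k(a,b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:identity}]
If $\Sigma(0,T)$ is finite, then $\nu$ is regular by Lemmas \ref{lem:reversal} and \ref{lem:regular}. Hence Lemmas \ref{lem:lower} and \ref{lem:upper} give $\Sigma(0,T)=\Dis(\nu)$ in all cases. Lemma \ref{lem:reversal} then reads $2\cM=J$. Existence and uniqueness of the minimizer are part of Lemma \ref{lem:partition}.
\end{proof}

\begin{proof}[Proof of the identity in Theorem \ref{thm:nonrev}]
For $g\in\cG$, the process
\[
g(X_t)\exp\Big(-\int_0^t\frac{Lg}g(X_s)\,ds\Big)
\]
is a martingale [EK, Section 4.3]. Multiply the corresponding mean-one factors over the intervals of a partition, and apply the entropy inequality. Together with Lemma \ref{lem:regular}, this gives $\tilde J\le2\cM$.

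Conversely, let $\nu$ be regular. The computation \eqref{eq:riemann} with $f=1$ does not use reversibility. It shows that $K_{b-a}(\nu_a,\nu_b)$ is at most half the value of $\tilde J$ on $[a,b]$. Summing over a partition and using Lemma \ref{lem:partition}, we get $2\cM\le\tilde J$.
\end{proof}

\section{Large deviations: proof of Theorems \ref{thm:ldp} and \ref{thm:nonrev}}

We treat the two settings together.

\subsection{Postponing a rare event}

Let $\rho=d\lambda_n/d\mu_n$, and let $P$ be a law with marginals $\nu$ and $H(P;Q_n)<\infty$. The entropy inequality gives
\[
(p-1)\,\nu_0(\log^+\rho)\le H(\nu_0;\lambda_n)+\log(1+\|\rho\|_p^p).
\]
Hence, by (H1) and the invariance of $\mu_n$,
\begin{equation}\label{eq:entbound}
\Ent(\nu_t)\le H(P;Q_{\mu_n})\le C\big(H(P;Q_n)+a_n\big).
\end{equation}
So Section 2 applies to $\nu$, and
\begin{equation}\label{eq:In}
a_n\cI_n(w)=\inf\big\{H(P;Q_n):\ \E_P\,\Theta(Y)=w\big\}.
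\end{equation}
In particular, $\cI_n$ is convex.

The next lemma is related to the Blakley--Roy inequality [BR]. See [Sa] for other inequalities of this kind.

\begin{lem}\label{lem:delay}
For every $K$ there is $K'$ such that, for all $n$, all events $B$ and all $r\ge0$,
\[
Q_n(B)\ge e^{-Ka_n}\quad\Longrightarrow\quad Q_n(\theta_r^{-1}B)\ge e^{-K'a_n}.
\]
\end{lem}

\begin{proof}
In equilibrium the two probabilities are equal. In the reversible case, let $g(x)=Q_x(B)$ and $m=\rho\wedge g$. Since $\mu_n$ is a probability measure,
\[
Q_n(\theta_r^{-1}B)=\langle\rho,S_rg\rangle\ge\langle m,S_rm\rangle=\|S_{r/2}m\|_2^2\ge\mu_n(m)^2 .
\]
On the other hand, $\rho g=m(\rho\vee g)\le m(\rho+1)$ and $m\le1$. H\"older's inequality gives $Q_n(B)\le2\|\rho\|_p\,\mu_n(m)^{1/p'}$. Therefore
\[
Q_n(\theta_r^{-1}B)\ge\Big(\frac{Q_n(B)}{2\|\rho\|_p}\Big)^{2p'},
\]
and (H1) concludes the proof.
\end{proof}

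\begin{lem}\label{lem:twopoint}
Each of (ii) and (iii) implies that, for all $\eps>0$,
\begin{equation}\label{eq:S}
\lim_{\delta\to0}\limsup_n\frac1{a_n}\log\sup_{\substack{s,t\in[0,T]\\|t-s|\le\delta}}Q_n\big(d(Y_s,Y_t)>\eps\big)=-\infty .
\end{equation}
\end{lem}

\begin{proof}
Suppose that \eqref{eq:S} fails. Then there are $\eps$, $K$, a subsequence, and times $s_n<t_n$ with $\delta_n=t_n-s_n\to0$, such that $Q_n(d(Y_{s_n},Y_{t_n})>\eps)\ge e^{-Ka_n}$. Postpone this event by $T-t_n$. After increasing $K$, we get
\begin{equation}\label{eq:fast}
Q_n\big(d(Y_{T-\delta_n},Y_T)>\eps\big)\ge e^{-Ka_n}.
\end{equation}

\emph{Statement (ii) fails.} Let $O(Y)=T^{-1}\int_0^T\delta_{(t,Y_t)}\,dt$. On the event in \eqref{eq:fast}, the triple $(O(Y),Y_{T-\delta_n},Y_T)$ lies in the compact metrizable space
\[
\cP([0,T]\times M)\times\{(x,y):d(x,y)\ge\eps\}.
\]
Choose $r_n\to0$ so slowly that this space is covered by at most $e^{a_n}$ balls of radius $r_n$. For one of these balls, the event $B_n$ that the triple falls in it has probability at least $e^{-(K+1)a_n}$. Along a further subsequence, the centers of these balls converge to a point $(\sigma,x,y)$ with $x\ne y$.

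The law $Q_n(\cdot\mid B_n)$ has entropy at most $(K+1)a_n$. Under it, $\Theta(Y)\to(\sigma,\delta_y)$. By \eqref{eq:In}, the lower $\Gamma$-limit is finite at $(\sigma,\delta_y)$.

Now let $B_n'=\theta_{\delta_n}^{-1}B_n$. By Lemma \ref{lem:delay}, the law $Q_n(\cdot\mid B_n')$ has entropy $O(a_n)$. On $B_n'$ we have $Y_T\to x$ and $O(\theta_{\delta_n}Y)\to\sigma$. The distance between $O(\theta_{\delta_n}Y)$ and $O(Y)$ tends to zero uniformly in the path, so $\Theta(Y)\to(\sigma,\delta_x)$. The lower $\Gamma$-limit is thus finite at $(\sigma,\delta_x)$ as well.

\emph{Statement (iii) fails.} Fix $\delta\in(0,T)$, and take $n$ so large that $\delta_n<\delta/2$. Let $r\in[\delta/2,\delta]$. By \eqref{eq:fast}, one of the two events
\[
\{d(Y_{T-r},Y_T)>\eps/2\},\qquad\{d(Y_{T-r},Y_{T-\delta_n})>\eps/2\}
\]
has probability at least $\frac12e^{-Ka_n}$. Postpone the second one by $\delta_n$. We obtain a constant $K'$, independent of $\delta$, such that the set
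\[
R_n=\big\{r\in[0,\delta]:\ Q_n(d(Y_{T-r},Y_T)>\eps/2)\ge e^{-K'a_n}\big\}
\]
satisfies $R_n\cup(R_n+\delta_n)\supset[\delta/2,\delta]$. Its Lebesgue measure is therefore at least $\delta/4$, and some $r$ belongs to infinitely many $R_n$. If (iii) held, the LDP upper bound would give a path $\gamma$ with $I(\gamma)\le K'$ and $d(\gamma_{T-r},\gamma_T)\ge\eps/2$. For small $\delta$, this contradicts the equicontinuity of the compact set $\{I\le K'\}$.
\end{proof}

\subsection{From the two-time estimate to the equivalence}

\begin{lem}\label{lem:subsequence}
Assume \eqref{eq:S}, and let $Z$ be a sampling of $Y$. Then $Z$ satisfies \eqref{eq:modulus}. If $Z$ satisfies the pathwise LDP with rate $I$ along a subsequence, then along that subsequence (iii) holds with this $I$, and $\cI_n$ $\Gamma$-converges to $\hat I$.
\end{lem}

\begin{proof}
There are $e^{O(a_n)}$ pairs of sampling times, so \eqref{eq:modulus} follows from \eqref{eq:S} by a union bound. By \eqref{eq:S} again,
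\begin{equation}\label{eq:equivalent}
\frac1{a_n}\log\sup_tQ_n\big(d(Y_t,Z_t)>\eps\big)\longrightarrow-\infty .
\end{equation}
Evaluation maps on $\cD$ are continuous at every point of $\cC$. So the contraction principle and \eqref{eq:equivalent} give (iii).

For continuous functions $V$ on $[0,T]\times M$ and $g$ on $M$, let $\ell(\sigma,\beta)=\sigma(V)+\beta(g)$. By \eqref{eq:In} and the Gibbs variational principle,
\[
\sup_{w\in\cW}\{\ell(w)-\cI_n(w)\}=\frac1{a_n}\log\E_{Q_n}\exp\big(a_n\ell(\Theta(Y))\big).
\]
We have $Z_T=Y_T$. By Markov's inequality and \eqref{eq:equivalent}, the set $\{t:d(Y_t,Z_t)>\eps\}$ has measure larger than $\eps$ only with superexponentially small probability. So the bounded variables $\ell(\Theta(Y))$ and $\ell(\Theta(Z))$ are exponentially equivalent. Since $\ell\circ\Theta$ is continuous on $\cD$, Varadhan's lemma gives
\[
\lim_n\sup_w\{\ell(w)-\cI_n(w)\}=\sup_{\gamma\in\cC}\{\ell(\Theta(\gamma))-I(\gamma)\}=\sup_w\{\ell(w)-\hat I(w)\}.
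\]
Any $\Gamma$-limit of a further subsequence of $\cI_n$ is convex and lower semicontinuous. As $\cW$ is compact, the last display shows that it has the same Legendre transform as $\hat I$. Hence it equals $\hat I$.
\end{proof}

\begin{proof}[Proof of the equivalence of (i), (ii) and (iii)]
For a continuous point of $\cW$, the first component determines the second. So (i) implies (ii).

Assume (ii) or (iii), and let $Z$ be a sampling. By Lemmas \ref{lem:twopoint} and \ref{lem:subsequence} and Theorem \ref{thm:pu}, every subsequence has a further subsequence along which $Z$ satisfies a pathwise LDP, with some rate $I$.

This $I$ depends neither on the subsequence nor on the sampling. Under (ii), $I(\gamma)=\hat I(\Theta(\gamma))$ is the $\Gamma$-limit at $\Theta(\gamma)$. Under (iii), the finite-dimensional contractions of $I$ are prescribed, and a good rate function on $\cC$ is the supremum of these contractions.

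It follows that the LDP for $Z$, statement (iii), and the $\Gamma$-convergence to $\hat I$ all hold along the whole sequence. The last of these gives (i).
\end{proof}

Statement (iv) implies (iii) by the contraction principle. It remains to prove the converse under (H2).

\subsection{Excluding short excursions}

We need Chentsov's criterion, in the following form [Bi, Theorem 10.3]. For a right-continuous real process $\xi$ on $[0,\tau]$, let $m_{rst}=|\xi_s-\xi_r|\wedge|\xi_t-\xi_s|$. Suppose that $\eta>0$ and that
\[
\mathbb P(m_{rst}\ge\eps)\le A\eps^{-5}(t-r)^{1+\eta}\qquad\text{for all }r\le s\le t\text{ and }\eps>0 .
\]
Then $\mathbb P(\sup_{r\le s\le t}m_{rst}\ge\eps)\le C_\eta A\eps^{-5}\tau^{1+\eta}$.

\begin{lem}\label{lem:excursion}
Let $\mu$ be an invariant probability measure, let $f$ be continuous with $|f|\le1$, and let $q>1$ and $\eta=1/q'$. Suppose either that $\mu$ is reversible and $\|\Gamma(f)\|_q\le G$, or that $\sup_\tau\|\Gamma_\tau(f)\|_q\le G$. Then, for all $\tau,\eps>0$,
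\[
Q_\mu\Big(\sup_{t\le\tau}\,|f(X_t)-f(X_0)|\wedge|f(X_\tau)-f(X_t)|\ge\eps\Big)\le C_\eta\,\eps^{-5}(G\tau)^{1+\eta}.
\]
\end{lem}

\begin{proof}
We check Chentsov's criterion for $\xi=f(X)$. Only $\eps\le2$ matters. Let
\[
e_t^\eps(x)=Q_x\big(|f(X_t)-f(x)|\ge\eps\big)\le2t\eps^{-2}\,\Gamma_t(f)(x).
\]
In the reversible case, $\mu(\Gamma_t(f))=\cE_t(f)\le\cE(f)\le G$. So in both cases
\begin{equation}\label{eq:cheb}
\mu(e_t^\eps)\le2tG\eps^{-2}.
\end{equation}

Under the second assumption, the Markov property and H\"older's inequality give
\[
Q_\mu(m_{rst}\ge\eps)\le\mu(e_{s-r}^\eps)^{\eta}\,\|e_{t-s}^\eps\|_q\le\big(2(t-r)G\eps^{-2}\big)^{1+\eta},
\]
which is enough.

Under the first assumption, reversibility gives $Q_\mu(m_{rst}\ge\eps)=\langle e_{s-r}^\eps,e_{t-s}^\eps\rangle$. By the Cauchy--Schwarz inequality, it suffices to prove that, for $\eps\le1$,
\begin{equation}\label{eq:L2}
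\|e_t^{3\eps}\|_2^2\le C\eps^{-5}(Gt)^{1+\eta}.
\end{equation}
We use a Caccioppoli estimate. Fix $\alpha\in\R$, and set
\[
v_t=S_t\mathbf 1_{\{f\le\alpha\}},\qquad\chi=1\wedge\frac{(f-\alpha-\eps)^+}\eps .
\]
For any $v\in L^2(\mu)$, expanding the products shows that
\[
\cE_\tau(v,\chi^2v)=\cE_\tau(\chi v)-\frac1{2\tau}\int v(x)v(y)(\chi(x)-\chi(y))^2\,d\mu_\tau .
\]
The integrand vanishes unless $\chi(x)>0$ or $\chi(y)>0$. The map $t\mapsto v_t$ is $C^1$ from $(0,\infty)$ to $L^2(\mu)$. Using the symmetry of $\mu_\tau$ and $0\le v_t\le1$, we obtain
\[
\frac d{dt}\|\chi v_t\|_2^2=-2\lim_{\tau\to0}\cE_\tau(v_t,\chi^2v_t)\le\frac4{\eps^2}\int_{\{\chi>0\}}v_t\,\Gamma(f)\,d\mu\le\frac{4G}{\eps^2}\Big(\int_{\{\chi>0\}}v_t\,d\mu\Big)^{\eta}.
\]
On $\{\chi>0\}$ we have $v_t\le e_t^\eps$, so \eqref{eq:cheb} bounds the last integral. Since $\chi v_0=0$, integrating in time gives
\[
\int_{\{f\ge\alpha+2\eps\}}v_t^2\,d\mu\le8\eps^{-4}(Gt)^{1+\eta}.
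\]
If $\alpha+2\eps\le f(x)<\alpha+3\eps$, then $Q_x(f(X_t)\le f(x)-3\eps)\le v_t(x)$. Sum over the $O(1/\eps)$ relevant values $\alpha\in\eps\mathbb Z$, and repeat the argument with $-f$. This proves \eqref{eq:L2}.
\end{proof}

\begin{proof}[Proof that (iii) and (H2) imply (iv)]
Let $\varphi\in\Phi$, normalized so that $|\varphi|\le1$. Fix $\eps>0$ and $K>0$, and let $Z$ be the sampling with $N_n=\lceil e^{Ka_n}\rceil$. Let $B_n$ be the event that, at some time $t\le T$, $\varphi(Y_t)$ differs by at least $\eps$ from its values at both neighbouring sampling times. Lemma \ref{lem:excursion} and a union bound give
\[
Q_{\mu_n}(B_n)\le C\eps^{-5}e^{Ca_n}N_n^{-\eta}.
\]
By (H1) and H\"older's inequality,
\[
\limsup_n\frac1{a_n}\log Q_n(B_n)\le C-\frac{\eta K}{p'},
\]
with $C$ independent of $K$. Outside $B_n$,
\[
\omega(\varphi(Y),\delta)\le2\eps+\omega\big(\varphi(Z),\delta+2T/N_n\big).
\]
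By Lemmas \ref{lem:twopoint} and \ref{lem:subsequence}, $Z$ satisfies \eqref{eq:modulus}. Letting $\delta\to0$ and then $K\to\infty$, we find that $\varphi(Y)$ satisfies \eqref{eq:modulus}.

By compactness, for each $\eps$ there are $\eps'>0$ and finitely many $\varphi_i\in\Phi$ such that $d(x,y)\ge\eps$ implies $\max_i|\varphi_i(x)-\varphi_i(y)|>\eps'$. So $Y$ itself satisfies \eqref{eq:modulus}. Theorem \ref{thm:pu} gives pathwise LDPs along subsequences, and (iii) forces all their rate functions to equal $I$. This proves (iv), and completes the proofs of Theorems \ref{thm:ldp} and \ref{thm:nonrev}.
\end{proof}

\section{Counterexamples: proof of Proposition \ref{prop:sharp}}

In this section, $I_0$ is the rate function equal to $0$ at the constant path $0$ and to $+\infty$ elsewhere. The first three examples are reversible and stationary, so they satisfy (H1).

\medskip\noindent(a) Let $U$ be the stationary solution of $dU=-U\,dt+\sqrt2\,dB$, and set
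\[
X_t=b_n^{-1/2}\,U_{b_ne^{b_n}t}.
\]
This is a reversible diffusion with $\mu_n=\mathcal N(0,1/b_n)$ and $\Gamma(f)=e^{b_n}f'^2$. Let $\pi_n$ be the projection of $\R$ onto $M=[-1,1]$, and let $\varphi$ be the identity. Then $\|\Gamma(\varphi\circ\pi_n)\|_\infty\le e^{b_n}$.

Since $Q_n(|Y_t|>\eps)\le2e^{-b_n\eps^2/2}$, statement (iii) holds with $I=I_0$, and hence so does (i). However, it is classical that $\sup_{s\le R}U_s/\sqrt{2\log R}\to1$ as $R\to\infty$. So $Y$ reaches $1$ before time $T$ with probability tending to one, and (iv) fails.

\medskip\noindent(b) Take $E_n=M=\{0,1\}$ and $b_n=a_n^2$, with rate $1$ from $0$ to $1$ and rate $e^{b_n}-1$ from $1$ to $0$. Then $\mu_n(1)=e^{-b_n}$, and the identity function satisfies $\|\Gamma(\varphi)\|_1\le1$. Again (iii) holds with $I=I_0$. The chain visits $1$ with probability at least $1-e^{-T}$, so (iv) fails.

\medskip\noindent(c) Take $E_n=M=\{0,1,2\}$ and $\mu_n(1)=\mu_n(2)=\frac12e^{-a_n}$. The state $0$ is absorbing, and the chain switches between $1$ and $2$ at rate $e^{a_n}$. Then (H2) holds. By \eqref{eq:dis},
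\[
H(\nu_0;\mu_n)+\tfrac12J_n(\nu)\ge\int_0^T\cE(u_t)\,dt=e^{a_n}\int_0^T\big(\sqrt{\nu_t(1)}-\sqrt{\nu_t(2)}\big)^2dt .
\]
So the $\Gamma$-limit is infinite at the constant paths $1$ and $2$. It vanishes at the constant path $0$, since the stationary flow costs nothing. Thus $\cI_n$ $\Gamma$-converges to $I_0(\gamma)$ at $\Theta(\gamma)$ for every $\gamma\in\cC$. If (iii) held, its rate function would therefore be $I_0$. This is incompatible with $Q_n(Y_0=1)=\frac12e^{-a_n}$.

\medskip\noindent(d) Let $\eps_n=e^{-a_n}$, and let $\lambda_n$ be uniform on $[0,\eps_n]$. Let $\pi_n$ be a piecewise linear map to $M=[0,1]$, equal to $1$ where $|x-T/2|\le2\eps_n$ and to $0$ where $|x-T/2|\ge3\eps_n$. We consider two dynamics:
\begin{itemize}
\item the rotation $X_t=X_0+t$ on $\R/2T\mathbb Z$, which preserves the uniform measure and satisfies (H1), but is not reversible;
\item the diffusion $dX=dt+\eps_n^2\,dB$, reflected in $[0,2T]$, which is reversible but violates (H1).
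\end{itemize}
In both cases $\sup_{t\le T}|X_t-t|\le2\eps_n$, outside an event of superexponentially small probability. For each $n$ the density $d\lambda_n/d\mu_n$ is bounded, so \eqref{eq:In} still holds. By the entropy inequality, every sequence of laws with entropy $O(a_n)$ satisfies $\E_P\Theta(Y)\to\Theta(0)$. Since $P=Q_n$ costs nothing, (i) holds with limit $\hat I_0$.

On the other hand, $Y_{T/2}\to1$ in probability, while $Y_t\to0$ for $t\ne T/2$, both superexponentially fast. No continuous path is compatible with these limits, so (iii) fails.\qed

\section*{Bibliography}

\begin{itemize}
\item[{[AGS]}] L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}. Birkh\"auser, 2005.
\item[{[Al]}] D. Aldous, Stopping times and tightness II. \emph{Ann. Probab.} 17 (1989), 586--595.
\item[{[Bi]}] P. Billingsley, \emph{Convergence of probability measures}, second edition. Wiley, 1999.
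\item[{[BR]}] G. R. Blakley and P. Roy, A H\"older type inequality for symmetric matrices with nonnegative entries. \emph{Proc. Amer. Math. Soc.} 16 (1965), 1244--1245.
\item[{[CGP]}] Y. Chen, T. Georgiou and M. Pavon, On the relation between optimal transport and Schr\"odinger bridges: a stochastic control viewpoint. arXiv:1412.4430.
\item[{[CL1]}] P. Cattiaux and C. L\'eonard, Minimization of the Kullback information of diffusion processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 30 (1994), 83--132.
\item[{[CL2]}] P. Cattiaux and C. L\'eonard, Minimization of the Kullback information for some Markov processes. \emph{S\'eminaire de probabilit\'es} 30 (1996), 288--311.
\item[{[Da]}] E. B. Davies, Explicit constants for Gaussian upper bounds on heat kernels. \emph{Amer. J. Math.} 109 (1987), 319--333.
\item[{[DG]}] D. A. Dawson and J. G\"artner, Large deviations from the McKean--Vlasov limit for weakly interacting diffusions. \emph{Stochastics} 20 (1987), 247--308.
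\item[{[DM]}] G. Dal Maso, \emph{An introduction to $\Gamma$-convergence}. Birkh\"auser, 1993.
\item[{[DV]}] M. D. Donsker and S. R. S. Varadhan, Asymptotic evaluation of certain Markov process expectations for large time, I. \emph{Comm. Pure Appl. Math.} 28 (1975), 1--47.
\item[{[DZ]}] A. Dembo and O. Zeitouni, \emph{Large deviations techniques and applications}. Springer, 2010.
\item[{[EK]}] S. N. Ethier and T. G. Kurtz, \emph{Markov processes: characterization and convergence}. Wiley, 1986.
\item[{[Fa]}] M. Fathi, A gradient flow approach to large deviations for diffusion processes. arXiv:1405.3910.
\item[{[FK]}] J. Feng and T. G. Kurtz, \emph{Large deviations for stochastic processes}. American Mathematical Society, 2006.
\item[{[Fo]}] H. F\"ollmer, Random fields and diffusion processes. Lecture Notes in Math. 1362, Springer, 1988, 101--203.
\item[{[GLR]}] I. Gentil, C. L\'eonard and L. Ripani, About the analogy between optimal transport and minimal entropy. arXiv:1510.08230.
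\item[{[GT]}] N. Gigli and L. Tamanini, Benamou--Brenier and duality formulas for the entropic cost on $RCD^*(K,N)$ spaces. arXiv:1805.06325.
\item[{[HRT]}] J. Hoeksema, R. Rossi and O. Tse, Singular jump processes as generalized gradient flows. arXiv:2509.19138.
\item[{[JKO]}] R. Jordan, D. Kinderlehrer and F. Otto, The variational formulation of the Fokker--Planck equation. \emph{SIAM J. Math. Anal.} 29 (1998), 1--17.
\item[{[KJZ]}] M. Kaiser, R. L. Jack and J. Zimmer, A variational structure for interacting particle systems and their hydrodynamic scaling limits. arXiv:1805.01411.
\item[{[Kr]}] R. C. Kraaij, Large deviations of the trajectory of empirical distributions of Feller processes on locally compact spaces. \emph{Ann. Probab.} 46 (2018); arXiv:1401.2802.
\item[{[Ma]}] M. Mariani, A $\Gamma$-convergence approach to large deviations. arXiv:1204.0640.
\item[{[MPR]}] A. Mielke, M. A. Peletier and D. R. M. Renger, On the relation between gradient flows and the large-deviation principle, with applications to Markov chains and diffusion. arXiv:1312.7591.
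\item[{[PRST]}] M. A. Peletier, R. Rossi, G. Savar\'e and O. Tse, Jump processes as generalized gradient flows. arXiv:2006.10624.
\item[{[Pu]}] A. Puhalskii, On functional principle of large deviations. In \emph{New trends in probability and statistics}, vol. 1, VSP, 1991, 198--218.
\item[{[Sa]}] M. Sa\u{g}lam, Near log-convexity of measured heat in (discrete) time and consequences. arXiv:1808.06717.
\end{itemize}

\end{document}
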